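\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\COST}{\operatorname{COST}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Approximation Scheme for Data Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the data broadcast problem, a server repeats $m$ unit-length messages on $W$
channels. It seeks to minimize the expected waiting time of a random request
plus the average cost of what it sends.

Kenyon, Schabanel and Young gave a polynomial-time approximation scheme for a
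constant number of channels and bounded costs. Their proof rounds the input,
splits the messages into three classes, builds a random schedule and then
derandomizes it.

We give a short, self-contained proof of their theorem, with the same ratio,
running time and bound on the period. It uses two classes, obtained by cutting
the list of messages sorted by probability. The input is not rounded, and there
is nothing to derandomize. The period we obtain is in fact linear in $m$.
\end{abstract}

\section{Background and Result}

An instance consists of $W$ channels and a set $M=\{M_1,\dots,M_m\}$ of
messages. Message $M_i$ has a request probability $p_i$ and a cost
$c_i\in[0,\CC]$, with $\sum_i p_i=1$. We discard messages that are never
requested and assume $p_1\geq\dots\geq p_m>0$. A \emph{slot} is a pair formed by
a time step and a channel, and a \emph{schedule} puts at most one message in
each slot.

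A request arrives at a uniformly random moment, is for $M_i$ with probability
$p_i$, and waits until the next broadcast of $M_i$ begins. The cost of a finite
schedule is the expected wait, cut off at the end of the schedule, plus the
broadcast cost per step. The cost of an infinite schedule is the upper limit of
the costs of its prefixes. We write $\OPT$ for the infimum of this cost.

For a periodic schedule $S$, the cost has a simple form. Let $w_i(S,t)$ be the
least $u\geq0$ such that $M_i$ is broadcast at step $t+u$, and let $w_i(S)$ be
its average over $t$. Let $d_i(S)$, the \emph{density} of $M_i$, be the number
of its broadcasts per step. As in \cite{KSY}, a request first waits $1/2$ on
average for the current step to end. A set $X$ of messages therefore contributes
\[
 \COST(S,X)=\sum_{i\in X}\Bigl(p_i\bigl(\tfrac12+w_i(S)\bigr)+c_i\,d_i(S)\Bigr),
\]
where we identify messages with their indices. The total is
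$\COST(S)=\COST(S,M)\geq\frac12$. A periodic schedule \emph{of $X$} broadcasts
every message of $X$ and no other. The infimum $\OPT$ is unchanged if only
periodic schedules of $M$ are allowed (Lemma~\ref{lem:periodic}).

The problem goes back to Ammar and Wong \cite{AW85}, who bounded the optimum
from below in terms of densities. Constant-factor approximations were given in
\cite{AGH98,BBNS98}, the best ratio being $9/8$ \cite{BBNS98}. Kenyon, Schabanel
and Young \cite{KSY} then obtained an approximation scheme for constant $W$ and
$\CC$. Schemes of a similar shape were later found for recharging bandits
\cite{IK18} and for pinwheel scheduling \cite{KM26}. All three set aside an
intermediate class of items in order to separate the frequent items from the
rare ones.

In this paper we reprove the main theorem of \cite{KSY} without such a class.
For $\eps<1/7$, we compute a $(1+11\eps)$-approximate schedule of period at most
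$(m^2+m\max(1,\CC))/\eps$ in $O(m^2)$ time. Time counts arithmetic operations
and comparisons, and the constants in $O(\cdot)$ depend on $\eps$, $W$ and
$\CC$. Every lemma we use is proved below.

\section{Summary of Approach}

Let $A$ consist of the $k$ most probable messages, for some bounded $k$, and let
$B$ be the rest. Following \cite{KSY}, we try every short periodic
\emph{pattern} for $A$ and put $B$ in its empty slots. Write $L$ for the length
of the pattern and $p(B)$ for the total probability of $B$. The proof has three
ingredients.

\medskip\noindent{\bf Exact periods for $B$.}
An empty slot of the pattern recurs every $L$ steps, so it behaves like a slow
channel. With a few such channels to spare, every message of $B$ can be
broadcast at exactly equal intervals of nearly the desired length. Apart from a
factor $1+O(\eps)$, the loss is $L\,p(B)/2$. This replaces the grouping, the
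randomized round robin and the derandomization of \cite{KSY}. The packing
technique is known: periods that divide one another are scheduled in
\cite{HMRTV89}, and periods are rounded to small multiples of powers of two in
\cite{BL03,BNP02,GJK}.

\medskip\noindent{\bf A pattern of linear length.}
A good pattern can be assembled from random pieces of a near-optimal schedule,
stretched by spare steps. Both devices come from \cite{KSY}, where all of $A$ is
inserted in one burst between consecutive pieces. That leads to a length
quadratic in $k$. We spread these insertions out, one every $O(1/\eps)$ steps,
and get $L=O(k)$.

\medskip\noindent{\bf Choosing the cut.}
The loss is now $O(k\,p(B))$, and it remains to make this small. The sum over
all $k$ of the tails $\sum_{i>k}p_i$ is $O(\OPT)$, while the harmonic series
diverges. So $k\,p(B)$ is an arbitrarily small fraction of $\OPT$ for some
bounded $k$. This observation, together with the linear length, is what removes
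the third class.

\section{Perfectly periodic schedules}

For $d>0$, let
\[
 f_i(d)=\frac{p_i}{2d}+c_i\,d .
\]

\begin{lemma}[Lower bound \cite{AW85}]\label{lem:lb}
In a periodic schedule $S$, message $M_i$ contributes at least $f_i(d_i(S))$ to
the cost. Equality holds if its broadcasts are equally spaced.
\end{lemma}

\begin{proof}
Let the broadcasts of $M_i$ cut a period of length $T$ into gaps
$g_1,\dots,g_x\geq0$. Then
$\frac12+w_i(S)=\sum_j g_j^2/(2T)\geq T/(2x)=1/(2d_i(S))$ by Cauchy--Schwarz,
with equality if the gaps are equal.
\end{proof}

Equal spacing can be achieved at the price of a few extra channels.

\begin{lemma}[Packing]\label{lem:pack}
Let $q$ and $h$ be positive integers, let $B\subseteq M$, and let
$\tau_i\in(0,m]$, for $i\in B$, satisfy $\sum_{i\in B}1/\tau_i\leq h-2q$. There
is a schedule of $B$ on $h$ channels, of period at most $(2q)!\,m$, that
broadcasts each $M_i$ exactly every $\tau_i'$ steps, where
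\[
 \tau_i\leq\tau_i'\leq(1+1/q)\,\tau_i+1 .
\]
For constant $q$ and $h$ it can be computed in $O(m^2)$ time.
\end{lemma}

\begin{proof}
Let $e_i\geq0$ be the least integer with $\tau_i\leq 2q\cdot2^{e_i}$. Put
$a_i=\lceil\tau_i/2^{e_i}\rceil\in\{1,\dots,2q\}$ and $\tau_i'=a_i2^{e_i}$. By
minimality of $e_i$,
\[
 0\leq\tau_i'-\tau_i<2^{e_i}\leq\max(1,\tau_i/q)\leq m .
\]
All the $\tau_i'$ divide $(2q)!\max_i2^{e_i}$, which is at most $(2q)!\,m$.

For each $a\leq 2q$, reserve $h_a=\lceil\sum_{i:\,a_i=a}1/\tau_i'\rceil$
channels for the messages with $a_i=a$. This uses at most $h$ channels in all.
Place these messages by nondecreasing $\tau_i'$. When $M_i$ is reached, the
periods already placed divide $\tau_i'$. The reserved channels thus repeat every
$\tau_i'$ steps, and in one repetition the number of full slots is
$\tau_i'\sum_{j\text{ placed}}1/\tau_j'<\tau_i'h_a$. Give $M_i$ an empty slot
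and all its translates by multiples of $\tau_i'$. The whole table has $O(m)$
slots, so each message takes $O(m)$ time.
\end{proof}

\section{Scheduling $A$ and $B$}

In this section $M$ is partitioned into a set $A$ of $k\geq1$ messages and a
set $B$. We first show how to turn any periodic schedule $S^*$ of $M$ into a
short schedule of $A$. The construction is used only in the analysis.

\begin{definition}[Sample]
Let $\ell,y,r,n$ be positive integers with $yr\geq k$. A \emph{block} is built
as follows.
\begin{enumerate}
\item Copy $r\ell$ consecutive steps of $S^*$, starting at a uniformly random
step of its period, and erase the messages of $B$.
\item Cut the copy into $r$ runs of $\ell$ steps, and insert $y$ empty
\emph{spare} steps in front of each run. These $y+\ell$ steps form a
\emph{round}.
\item In the first $k$ spare steps of the block, broadcast the $k$ messages of
$A$, one per step.
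\end{enumerate}
A \emph{sample} is the schedule of $A$, of period $nr(\ell+y)$, that repeats a
concatenation of $n$ independent blocks.
\end{definition}

\begin{lemma}[Sampling]\label{lem:sample}
Suppose that the $k$th spare step of a block is among its first $R$ steps. Then
a sample $P$ satisfies
\[
 \E[\COST(P,A)]\leq\Bigl(1+\frac y\ell+\frac R{r\ell}\Bigr)\COST(S^*,A)
   +\frac{y^2}\ell+\frac{k\,\CC}{r\ell}.
\]
\end{lemma}

\begin{proof}
Fix $i\in A$, and pick a step $t$ uniformly in a period of $P$. Let
$a\in\{0,\dots,r-1\}$ be the index of its round within its block. Let
$b\in\{0,\dots,\ell-1\}$ be the number of copied steps of that round strictly
before $t$. The first copied step at or after $t$ comes from some step $s$ of
$S^*$; put $w=w_i(S^*,s)$. Whatever $t$ is, $s$ is uniform over the period of
$S^*$. Hence $a$, $b$ and $w$ are independent, $a$ is uniform, and
$\E w=w_i(S^*)$.

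If the block went on forever, the copy of step $s+w$ would broadcast $M_i$ in
round $a+z$, where $z=\lfloor(b+w)/\ell\rfloor$. This would happen at most
$w+yz+y\cdot\mathbf 1[t\text{ is spare}]$ steps after $t$. If $a+z<r$, that
broadcast does take place. Otherwise the next block has begun by then, and it
broadcasts $M_i$ within $R$ steps. In both cases,
\[
 w_i(P,t)\leq w+yz+y\cdot\mathbf 1[t\text{ is spare}]+R\cdot\mathbf 1[a+z\geq r].
\]
Given $w$, the mean of $z$ is at most $w/\ell$. Indeed, if $t$ is a copied step
then $b$ is uniform and the mean is exactly $w/\ell$, and if $t$ is spare then
$b=0$. Moreover $\Pr[t\text{ is spare}]\leq y/\ell$ and
$\Pr[a+z\geq r\mid z]\leq z/r$. Therefore
\[
 \E[w_i(P)]\leq\Bigl(1+\frac y\ell+\frac R{r\ell}\Bigr)w_i(S^*)+\frac{y^2}\ell .
\]
A block contains $r\ell\,d_i(S^*)+1$ broadcasts of $M_i$ on average, so
$\E[d_i(P)]\leq d_i(S^*)+1/(r\ell)$. Multiply these two bounds by $p_i$ and
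$c_i$ respectively, and sum over $A$.
\end{proof}

\begin{notation}
Given $0<\eps<1/7$, let
\[
 q=\lceil\max(\CC,1/\eps)\rceil\geq8,\qquad
 \Lambda=W^2q^4(q+1),\qquad L=\Lambda k .
\]
A \emph{pattern} is a schedule of $A$ with period $L$ and more than $2q$ empty
slots per period.
\end{notation}

The next statement is the core of the proof.

\begin{proposition}\label{pro:AB}
Algorithm~\ref{alg:AB} returns a schedule $S$ of period at most $(2q)!\,Lm$
with
\[
 \COST(S)\leq(1+10\eps)\OPT+L\,p(B)/2 .
\]
If $k$ is bounded by a constant, it runs in $O(m^2)$ time.
\end{proposition}

\begin{algorithm}[htb]
\caption{Scheduling $A$ and $B$}\label{alg:AB}
\begin{algorithmic}[1]
\FOR{each pattern $P$, with $h$ empty slots per period}
\STATE Find integers $x_i\geq1$, for $i\in B$, that minimize
  $\sum_{i\in B}f_i\bigl(x_i/(mL)\bigr)$ subject to
  $\sum_{i\in B}x_i\leq m(h-2q)$.
\STATE Pack $B$ on $h$ channels by Lemma~\ref{lem:pack}, with $\tau_i=m/x_i$.
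\STATE For all $j$ and $t$, put what channel $j$ broadcasts at step $t$ in the
  $j$th empty slot of the $t$th period of $P$.
\ENDFOR
\STATE Return the cheapest of the schedules built.
\end{algorithmic}
\end{algorithm}

\begin{proof}
There are at most $(k+1)^{WL}$ patterns, and $h\leq WL$. Line~2 is a convex
allocation problem, solved greedily in $O(m^2)$ time
(Lemma~\ref{lem:greedy}). The bounds on the time and the period now follow from
Lemma~\ref{lem:pack}.

In the schedule $S_P$ built from a pattern $P$, the messages of $A$ cost
$\COST(P,A)$. Each $M_i\in B$ is broadcast exactly every $L\tau_i'$ steps, so it
costs $p_iL\tau_i'/2+c_i/(L\tau_i')$. Since $1/(L\tau_i)=x_i/(mL)$,
Lemma~\ref{lem:pack} gives
\begin{equation}\label{eq:SP}
 \COST(S_P)\leq\COST(P,A)+\Bigl(1+\frac1q\Bigr)\sum_{i\in B}f_i\Bigl(\frac{x_i}{mL}\Bigr)
   +\frac{L\,p(B)}2 .
\end{equation}
Fix any periodic schedule $S^*$ of $M$. Write $d_i^*=d_i(S^*)$ and
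$\beta=\sum_{i\in B}d_i^*$. We exhibit a pattern for which \eqref{eq:SP} is
small.

\medskip\noindent\emph{The pattern.}
Draw a sample $P$ with $\ell=q$, $y=1$, $r=kq$ and $n=W^2q^3$. Its period is
$L$, and $N=nrq$ of these steps are copied. Lemma~\ref{lem:sample} applies with
$R=k(q+1)$. As $\CC\leq q$, it gives
\[
 \E[\COST(P,A)]\leq(1+1/q)^2\COST(S^*,A)+2/q .
\]
Let $F$ be the number of broadcasts erased from the $n$ blocks. It has mean
$\beta N$ and is a sum of $n$ independent variables in $[0,Wrq]$, so its
variance is at most $n(Wrq)^2/4$. By Chebyshev's inequality, the event
$F\geq\beta N-nr/2$ fails with probability at most $W^2q^2/n=1/q$. Costs are
nonnegative, so some outcome $P$ in this event satisfies
\begin{equation}\label{eq:A}
 \COST(P,A)\leq\frac q{q-1}\Bigl(\Bigl(1+\frac1q\Bigr)^2\COST(S^*,A)+\frac2q\Bigr).
\end{equation}
Counting the erased slots and the unused spare steps, the number of empty slots
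per period of $P$ is
\[
 h\geq F+n(r-k)\geq\beta N+nk(q/2-1)\geq\beta N+2q+1 .
\]
In particular $P$ is a pattern.

\medskip\noindent\emph{The allocation.}
For this pattern the integers $x_i=\lceil mNd_i^*\rceil$ are feasible in
line~2, because their sum is at most $m(\beta N+1)\leq m(h-2q)$. Since
$L=(1+1/q)N$, they satisfy
\[
 \frac{d_i^*}{1+1/q}\leq\frac{x_i}{mL}\leq d_i^*+\frac1{mL},
 \qquad\text{so}\qquad
 f_i\Bigl(\frac{x_i}{mL}\Bigr)\leq\Bigl(1+\frac1q\Bigr)f_i(d_i^*)+\frac{\CC}{mL}.
\]
We sum over $B$, and use Lemma~\ref{lem:lb} and $\CC/L\leq1/(2q)$. The minimum
found in line~2 thus satisfies
\begin{equation}\label{eq:B}
 \sum_{i\in B}f_i\Bigl(\frac{x_i}{mL}\Bigr)\leq\Bigl(1+\frac1q\Bigr)\COST(S^*,B)+\frac1{2q}.
\end{equation}

\medskip\noindent\emph{The total.}
Substitute \eqref{eq:A} and \eqref{eq:B} into \eqref{eq:SP}. Since
$1+\frac1q\leq\frac q{q-1}$, $\frac1q\leq\eps$ and $\COST(S^*)\geq\frac12$,
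\[
 \COST(S)-\frac{L\,p(B)}2
 \leq\frac q{q-1}\Bigl(\Bigl(1+\frac1q\Bigr)^2\COST(S^*)+\frac5{2q}\Bigr)
 \leq\frac{1+7\eps+\eps^2}{1-\eps}\,\COST(S^*).
\]
The last fraction is at most $1+10\eps$ for $\eps<1/7$. The output $S$ does not
depend on $S^*$, so we may take the infimum over $S^*$.
\end{proof}

\section{PTAS for Data Broadcast}

We can now prove the theorem of Kenyon, Schabanel and Young
\cite[Theorem~1]{KSY}, with an additional linear bound on the period.

\begin{theorem}[PTAS]\label{thm:PTAS}
Fix $W$, $\CC$ and $0<\eps<1/7$. On $m$ messages of cost at most $\CC$, the
deterministic Algorithm~\ref{alg:PTAS} runs in $O(m^2)$ time and returns a
periodic schedule $S$ with
\[
 \COST(S)\leq(1+11\eps)\OPT .
\]
The period of $S$ is at most $(m^2+m\max(1,\CC))/\eps$, and is also $O(m)$.
\end{theorem}

All that is missing is a choice of $k$ that makes the error term of
Proposition~\ref{pro:AB} small.

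\begin{lemma}[Cut]\label{lem:cut}
For every integer $J\geq2$, some $k\in\{W,2W,\dots,JW\}$ satisfies
\[
 k\sum_{i>k}p_i\leq\frac{W\cdot\OPT}{\ln J}.
\]
\end{lemma}

\begin{proof}
Let $\pi_j=\sum_{i>jW}p_i$, and consider any periodic schedule $S$ of $M$ and
any step $t$. At most $jW$ messages are broadcast in steps $t,\dots,t+j-1$. The
messages with $w_i(S,t)\geq j$ therefore have total probability at least
$\pi_j$. Summing over $j\geq1$ gives $\sum_j\pi_j\leq\sum_ip_iw_i(S,t)$, and so
$\sum_j\pi_j\leq\OPT$. If $\mu=\min_{j\leq J}j\pi_j$, then
$\mu\ln J\leq\sum_{j\leq J}\mu/j\leq\OPT$. Take $k=jW$ for the minimizing $j$.
\end{proof}

\begin{algorithm}[htb]
\caption{The PTAS}\label{alg:PTAS}
\begin{algorithmic}[1]
\STATE Sort the messages by nonincreasing probability, and let
  $J=3^{qW\Lambda}$.
\STATE Choose $k\in\{W,2W,\dots,JW\}$ that minimizes $k\sum_{i>k}p_i$, and let
  $L=\Lambda k$.
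\IF{$m\geq(2q)!\,L$}
\STATE Run Algorithm~\ref{alg:AB} with $A=\{M_1,\dots,M_k\}$ and
  $B=M\setminus A$.
\ELSE
\STATE Return the cheapest of all schedules of $M$ with period
  $\lfloor(m^2+m\max(1,\CC))/\eps\rfloor$.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:PTAS}]
Both $k$ and $L$ are bounded by constants. Suppose first that $m\geq(2q)!\,L$.
By Lemma~\ref{lem:cut},
\[
 L\,p(B)=\Lambda k\,p(B)\leq\frac{\Lambda W\cdot\OPT}{\ln J}\leq\frac{\OPT}q\leq\eps\OPT .
\]
Proposition~\ref{pro:AB} then gives the ratio, the running time, and a period
of at most $(2q)!\,Lm\leq m^2$.

Otherwise $m$ is bounded by a constant, and so are the time and the period in
line~6. It remains to check that a good schedule of this period exists; as in
the last steps of \cite{KSY}, we cut one out of a longer schedule. Let
$Z=m^2+m\max(1,\CC)$, so that $Z\geq2m\geq m+1$. Let
\[
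 \ell=\lfloor Z/\eps\rfloor-m\geq Z/\eps-Z\geq\frac{6Z}{7\eps}.
\]
Apply Lemma~\ref{lem:sample} to any periodic schedule $S^*$ of $M$, with $A=M$,
$y=R=m$ and $r=n=1$. The sample has period $\lfloor Z/\eps\rfloor$, and its
expected cost is at most
\[
 \Bigl(1+\frac{2m}\ell\Bigr)\COST(S^*)+\frac Z\ell
 \leq\Bigl(1+\frac{3Z}\ell\Bigr)\COST(S^*)\leq(1+4\eps)\COST(S^*).
\]
Hence line~6 returns a schedule of cost at most $(1+4\eps)\OPT$.
\end{proof}

\begin{remark}
The constant in the running time is doubly exponential in a polynomial in
$1/\eps$, $W$ and $\CC$. We have not tried to reduce it.
\end{remark}

\section{Technical lemmas}

Two standard facts were used above, and we prove them for completeness. The
first is a weak form of the optimality of periodic schedules \cite{AW87}.

\begin{lemma}[Periodic schedules suffice]\label{lem:periodic}
$\OPT$ is the infimum of $\COST(S^*)$ over periodic schedules $S^*$ of $M$.
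\end{lemma}

\begin{proof}
Let $S$ be an infinite schedule of finite cost, and let $S_T$ be its first $T$
steps. In this proof, constants may depend on $S$ and on the instance. If $M_i$
is absent from $g$ consecutive steps of $S_T$, then
$\COST(S_T)=\Omega(p_ig^2/T)$, so $g=O(\sqrt T)$. Append to $S_T$ a further $m$
steps that broadcast each message once, and repeat the result periodically.

Requests for $M_i$ that arrive before its last broadcast in $S_T$ are served as
before. Those arriving in the remaining $O(\sqrt T)$ steps of $S_T$ wait $O(1)$
longer, and those arriving in the $m$ new steps wait $O(\sqrt T)$. The new
broadcasts cost $O(1)$ per period. The periodic schedule therefore costs at
most $\COST(S_T)+O(1/\sqrt T)$. Let $T\to\infty$.
\end{proof}

The second is the marginal allocation rule \cite{Fox66}.

\begin{lemma}[Greedy allocation]\label{lem:greedy}
Let $\varphi_1,\dots,\varphi_b$ be convex functions on $(0,\infty)$, and let
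$U\geq b$ be an integer. Integers $x_i\geq1$ that minimize
$\sum_i\varphi_i(x_i)$ subject to $\sum_ix_i\leq U$ can be found with $O(bU)$
evaluations and operations.
\end{lemma}

\begin{proof}
Start from $x_i=1$ for all $i$. Repeatedly increment the $x_i$ with the largest
gain $\varphi_i(x_i)-\varphi_i(x_i+1)$, until the sum reaches $U$ or no gain is
positive. Every feasible solution improves on the starting point by a sum of at
most $U-b$ gains. The successive gains of each $\varphi_i$ are nonincreasing,
so the rule collects the $U-b$ largest positive gains, or all of them if there
are fewer.
\end{proof}

\end{document}
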